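\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\AW}{\mathrm{AW}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Geometric cohomology via the diagonal]{Geometric cohomology via the diagonal:\\ From intersection numbers to cup products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
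We give a short proof that the geometric homology and cohomology of a smooth manifold, built from maps of manifolds with corners, are naturally isomorphic to its integral singular homology and cohomology, with fiber products inducing the cup and cap products.
The proof rests on one explicit homotopy between the diagonal and a sum of products of cells and simplices.
It uses no Mayer--Vietoris sequence, no triangulation, and no uniqueness theorem for cohomology theories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We prove by a direct construction that geometric homology and cohomology agree with their singular counterparts on every smooth manifold, products included.
In the geometric theories a chain is a map from a compact oriented manifold with corners, a cochain is a proper co-oriented map from a manifold with corners, and transverse objects are multiplied by taking their fiber product.
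There are two evident comparison maps.
A smooth singular simplex is a geometric chain, which gives a map $\cJ$.
A geometric cochain has an intersection number with each simplex transverse to it, which gives a map $\cI$.

\begin{theorem}\label{T: main}
Let $M$ be a smooth manifold without boundary, not necessarily compact or orientable.
\begin{enumerate}
\item The maps $\cJ \colon H_*(M;\Z) \to H_*^\Gamma(M)$ and $\cI \colon H^*_\Gamma(M) \to H^*(M;\Z)$ are isomorphisms, natural with respect to continuous maps.
\item Two geometric cohomology classes, or a cohomology class and a homology class, always have transverse representatives.
If $V,W$ are transverse cocycles, then
\[
\cI[V \times_M W] = \cI[V] \smile \cI[W],
\]
and if $W$ is a cocycle transverse to a cycle $Z$, then
\[
\cJ^{-1}[W \times_M Z] = \cI[W] \frown \cJ^{-1}[Z].
\]
\end{enumerate}
\end{theorem}

The geometric theories go back to Lipyanskiy \cite{Lip14}.
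Their identification with the singular ones is the main result of the monograph of Friedman, Medina-Mardones, and Sinha \cite[Theorems 5.42, 5.45, 7.26 and Corollary 7.46]{FMS22}, whose definitions we follow.
Their proof establishes homotopy invariance and natural Mayer--Vietoris sequences, and then obtains a ring isomorphism from the uniqueness theorems of Kreck and Singhof \cite{KS10}.
Cap products are treated separately by means of a cubulation.
They also show that intersection with the cubes of a cubulation is an isomorphism on cohomology under a finiteness hypothesis.
Yu \cite{Yu26b} removed that hypothesis by an induction over open sets that builds on their Mayer--Vietoris sequence.
In \cite{Yu26a} he proved a rational analogue of the homology statement for orbifold chains, again by Mayer--Vietoris.

Our argument is as follows.
We cut $M$ into the regions on which one of a family of bump functions is the largest.
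The intersections $D_I$ of these regions are co-oriented manifolds with corners, and near each we place a simplex $\sigma_I$ with generic vertices.
Joining every point of $D_I$ to $\sigma_I$ by straight lines gives a homology in $M \times M$ between the diagonal and $\sum D_I \times \sigma_I$.
Intersecting this homology with a cocycle $W$ or a cycle $Z$ gives
\[
[W] = \Big[\sum_I \la W, \sigma_I \ra D_I\Big]
\qquad\text{and}\qquad
[Z] = \Big[\sum_I \la D_I, Z \ra \sigma_I\Big],
\]
where $\la -,- \ra$ is the intersection number; the intersections of positive dimension drop out because they contribute degenerate terms.
So a geometric cohomology class is determined by intersection numbers, and every geometric cycle is homologous to a singular one.
The acyclic carrier theorem does the rest, including the products.
Homotopy invariance and the existence of products on cohomology are consequences, and need not be proved first.
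We also recover the theorem of \cite{Yu26b} as Corollary~\ref{C: cubical}.

Several of the ingredients are borrowed.
Writing the diagonal as a sum of products of dual cells is an idea of Lefschetz, which de Rham \cite{dR55} turned into a homotopy formula for currents.
Our version is indexed by the nerve of a cover, as in Weil's proof of the de Rham theorem \cite{Wei52} and the collating formula of \cite[Section 9]{BT82}.
Cutting a manifold by the graph of a maximum or minimum of smooth functions is the method of Joyce's tent functions \cite[Appendix A]{Joy07}, and for two functions it is Lipyanskiy's creasing.
The counting of components in Section~\ref{S: cochains} comes from \cite{Lip14} and \cite[Section 4.4]{FMS22}, and the observation in Lemma~\ref{L: collapse} is used for cap products in \cite[Section 7.8]{FMS22}.
The map $\cI$ is constructed in \cite{FMS26}, along with a stronger form of Lemma~\ref{L: transverse chains}.
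What we add is the explicit homotopy of Section~\ref{S: diagonal} and the deduction of the whole theorem from it.
We take only definitions from the papers on geometric (co)homology, and we prove the properties that we use.

\section*{Conventions}

Manifolds are smooth, Hausdorff, and second countable, and $M$ and $N$ have no boundary.
Maps are smooth unless we say otherwise.
A sum of manifolds is their disjoint union, and a minus sign reverses the orientation or co-orientation.

We write $S_*(M)$ for the integral singular chain complex and $\AW$ for its Alexander--Whitney diagonal.
As in \cite{FMS22}, we set $\delta\varphi = \varphi\bd$ and $(\varphi \otimes \psi)(x \otimes y) = \varphi(x)\psi(y)$, so that $\varphi \smile \psi = (\varphi \otimes \psi)\AW$ and $\psi \frown z = (\id \otimes \psi)\AW(z)$.

We use parametric transversality in the following form \cite[Section 2.3]{GP74}.
If $S$, $B$, and $X$ are manifolds without boundary, $f \colon S \times B \to M$ is a submersion, and $X \to M$ is any map, then $f(-,b)$ is transverse to $X$ for almost every $b \in B$.

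\section{Co-orientations and fiber products}

In this section we recall the sign conventions of \cite[Section 3]{FMS22}, which follow Quillen \cite{Qui71}.
We express them through local equations, so that the rules for fiber products amount to reordering a list.

\subsection{Local equations}

A manifold with corners $W$ is locally modeled on the spaces $[0,\infty)^k \times \R^l$.
Its points of a given depth form a \textbf{stratum}, and its \textbf{boundary} $\bd W$ consists of pairs of a point and a local boundary component at that point \cite{Joy12}.
A \textbf{manifold over $M$} is such a $W$ with a reference map $r_W \colon W \to M$, and its \textbf{degree} is $|W| = \dim M - \dim W$.
Two maps to $M$ are \textbf{transverse} if their restrictions to all pairs of strata are.

A \textbf{co-orientation} of $W$ is a continuous choice of pairs $(\beta_W,\beta_M)$ of orientations of $T_wW$ and $T_{r_W(w)}M$, taken up to reversing both.
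Co-orientations of composable maps compose.
The boundary is co-oriented by $(\beta_{\bd W},\beta_M)$, where $\beta_{\bd W} \wedge \nu = \beta_W$ for an inward vector $\nu$.

By taking the graph of $r_W$ in a chart, we can identify $W$ locally over $M$ with a set
\[
\{F_1 = \dots = F_b = 0,\ G_1 \geq 0, \dots, G_l \geq 0\}
\]
in an open subset of $M \times \R^a$.
This system is \textbf{regular}: at each solution the differentials of the $F_i$ and of the vanishing $G_j$ are independent.
Conversely, every regular system defines a manifold with corners, by the implicit function theorem.
The ordered list $F = (F_1,\dots,F_b)$ gives an orientation $\beta_F$ of the normal bundle.
We say that $F$ \textbf{presents} $W$ if the co-orientation satisfies
\[
\beta_W \wedge \beta_F = \beta_M \wedge \beta_{\R^a}.
\]
Adding a last coordinate $u$ and a last equation $u = 0$ preserves this condition.
So every co-oriented $W$ has local presentations with $a$ even, and then $b \equiv |W| \bmod 2$.
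The boundary component $G_j = 0$ is presented by $(G_j,F)$.
In particular, exchanging the two local boundary components reverses the co-orientation of $\bd^2 W$.

\subsection{Fiber products}

Let $q \colon L \to M$ be a map from a manifold with corners.
Composing $F$ and the $G_j$ with $q \times \id$ gives a system in $L \times \R^a$ whose solution set is locally $W \times_M L$.
Transversality of $q$ and $W$ says exactly that this system is regular on every stratum of $L \times \R^a$.
In that case $W \times_M L$ is a manifold with corners, and its projection to $L$ is co-oriented by the rule
\begin{equation}\label{E: pullback}
\beta_{W \times_M L} \wedge \beta_F = \beta_L \wedge \beta_{\R^a}.
\end{equation}

This rule is independent of the presentation.
Indeed, for a fixed local embedding $(r_W,\phi)$ in $M \times \R^a$ it depends only on $\beta_F$, and it is unchanged on passing to $(r_W,\phi,0)$.
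Given a second embedding $(r_W,\phi')$, extend $\phi'$ locally to $M \times \R^a$.
The shear $(x,u,u') \mapsto (x,u,u'+\phi'(x,u))$ carries $(r_W,\phi,0)$ to $(r_W,\phi,\phi')$.
It preserves the orientation of the Euclidean fibers, as does its pullback to $L$.
So $\phi$ and $(\phi,\phi')$ give the same rule, and by symmetry, taking both Euclidean factors even dimensional, so does $\phi'$.

If $L$ is itself co-oriented over a manifold $N$, we co-orient $W \times_M L$ over $N$ by composition.

\begin{lemma}\label{L: rules}
In this situation the following hold.
\begin{enumerate}
\item $\bd(W \times_M L) = \bd W \times_M L + (-1)^{|W|}\, W \times_M \bd L$.
\item Let $Y \to N$ be transverse to $L$.
Then $W$ is transverse to $L \times_N Y$ if and only if $W \times_M L$ is transverse to $Y$.
In that case
\[
W \times_M (L \times_N Y) = (W \times_M L) \times_N Y
\]
as co-oriented manifolds over $Y$.
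The assertion about transversality holds without any co-orientations.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ present $W$ in $M \times \R^a$, with $a$ even, and let $F'$ present $L$ in $N \times \R^{a'}$.
Extend $q$ locally to $N \times \R^{a'}$.
By \eqref{E: pullback},
\[
\beta_{W \times_M L} \wedge \beta_F \wedge \beta_{F'}
= \beta_L \wedge \beta_{F'} \wedge \beta_{\R^a}
= \beta_N \wedge \beta_{\R^{a'}} \wedge \beta_{\R^a},
\]
so $(F,F')$ presents $W \times_M L$.
Its boundary components are presented by lists $(G,F,F')$.
When $G$ comes from $L$, moving it past $F$ gives the sign in (1).
In (2), both conditions say that the combined system of $W$ and $L$ is regular when pulled back to each stratum of $Y$, and both sides are presented over $Y$ by $(F,F')$.
\end{proof}

An oriented manifold $Z$ is a co-oriented manifold over a point.
So if $Z \to M$ is transverse to $W$, then $W \times_M Z$ is oriented.
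We always give $\bd Z$ the usual orientation, with the outward vector first, which is $(-1)^{\dim Z}$ times its co-orientation as a boundary over a point.
The Leibniz rule then reads
\begin{equation}\label{E: cap leibniz}
\bd(W \times_M Z) = (-1)^{\dim Z - |W|}\, \bd W \times_M Z + W \times_M \bd Z.
\end{equation}

Finally, let $D$ be co-oriented over $M$, and let $P$ be an oriented manifold with corners.
We map $D \times P$ to $M$ through $D$ and co-orient it by $(\beta_D \wedge \beta_P,\beta_M)$.
Moving an inward vector past $\beta_P$ or $\beta_{\bd P}$ gives
\begin{equation}\label{E: product boundary}
\bd(D \times P) = (-1)^{\dim P}(\bd D \times P + D \times \bd P).
\end{equation}
Assuming transversality, we also have
\begin{equation}\label{E: product pullback}
W \times_M (D \times P) = D \times (W \times_M P),
\qquad
(D \times P) \times_M Z = (D \times_M Z) \times P,
\end{equation}
where the first fiber product is formed along a map $D \times P \to P \to M$.
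The first identity follows by putting $\beta_D$ in front of both sides of \eqref{E: pullback}.
For the second, a list $F$ presenting $D$ presents $D \times P$ up to the sign of moving $\beta_P$ past $\beta_F$, and the same sign appears over $Z$.

\section{Geometric chains and cochains}\label{S: cochains}

In this section we define the geometric complexes and describe their equivalence relation by counting components.
We then introduce intersection numbers.

\begin{definition}
A \textbf{prechain} on $M$ is a compact oriented manifold over $M$, graded by dimension.
A \textbf{precochain} is a co-oriented manifold over $M$ with proper reference map, graded by degree.
Both are taken up to (co\nobreakdash-)orientation preserving diffeomorphism over $M$.

A pre(co)chain $W$ is \textbf{trivial} if it is isomorphic to $-W$.
It has \textbf{small rank} if $Dr_W$ is nowhere injective.
It is \textbf{degenerate} if it has small rank and $\bd W$ is the sum of a trivial pre(co)chain and one of small rank.
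Let $Q$ consist of the sums of a trivial and a degenerate pre(co)chain, either possibly empty, and write $V \sim W$ if $V - W \in Q$.
The equivalence classes are the \textbf{geometric chains} $C_*^\Gamma(M)$ and \textbf{geometric cochains} $C^*_\Gamma(M)$.
\end{definition}

Call a connected pre(co)chain $A$ \textbf{essential} if it is neither trivial nor of small rank.
For such an $A$, let $e(W)(A)$ be the number of components of $W$ isomorphic to $A$ minus the number isomorphic to $-A$.
These numbers are finite, since all these components meet a single compact fiber of $r_W$.
The function $e(W)$ is additive under sums that are locally finite over $M$, and $e(-W) = -e(W)$.
We call $W$ \textbf{negligible} if $e(W) = 0$.

\begin{lemma}\label{L: Q}
A pre(co)chain is negligible if and only if it is the sum of a trivial one and one of small rank.
It lies in $Q$ if and only if it and its boundary are negligible.
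\end{lemma}

\begin{proof}
If $T$ is trivial, then $e(T) = -e(T)$, so $e(T) = 0$.
If $S$ has small rank, it has no essential components.
Conversely, if $e(W) = 0$, then the components not of small rank are either trivial or can be grouped in pairs $A - A$, so their sum is trivial.

Now let $W = T + S$ with $T$ trivial and $S$ of small rank.
An isomorphism $T \cong -T$ induces one on the boundary, so $e(\bd W) = e(\bd S)$.
By the first statement, this vanishes exactly when $S$ is degenerate.
\end{proof}

Thus $V \sim W$ if and only if $e(V) = e(W)$ and $e(\bd V) = e(\bd W)$.
It follows that $\sim$ is an equivalence relation compatible with locally finite sums, and that the classes form abelian groups.
Since $\bd^2 W$ is trivial, $\bd$ makes them into complexes, with (co)homology $H_*^\Gamma(M)$ and $H^*_\Gamma(M)$.
We call $W$ a \textbf{(co)cycle} if $\bd W \in Q$, and we write $[W]$ for its (co)homology class.

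Composing prechains with a smooth map preserves triviality and small rank, and so gives a chain map.
Pullbacks of proper maps are proper, so the fiber products formed below are again pre(co)chains.

\begin{lemma}\label{L: negligible}
Suppose a pre(co)chain is a transverse fiber product over $M$ of $X$ and $Y$, in either order, and that its reference map factors through $Y$.
If $X$ is negligible, or lies in $Q$, then the same is true of the fiber product.
\end{lemma}

\begin{proof}
An isomorphism $X \cong -X$ over $M$ induces a sign reversing automorphism of the fiber product over $Y$.
A nonzero vector $\xi$ in the kernel of $Dr_X$ gives a nonzero tangent vector $(\xi,0)$ that is killed by the projection to $Y$.
This proves the first claim, and the second follows from the Leibniz rule and Lemma~\ref{L: Q}.
\end{proof}

For a compact oriented manifold with corners $P$, let $\#P$ be the signed number of its points if $\dim P = 0$, and let $\#P = 0$ otherwise.
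Note that $\#\bd P = 0$ always.

\begin{lemma}\label{L: collapse}
Let $A$ be a pre(co)chain, and map $A \times P$ and $P \times A$ to $M$ through $A$.
Then both are equivalent to $\#P$ copies of $A$.
In particular, they lie in $Q$ if $\dim P > 0$.
\end{lemma}

\begin{proof}
This is clear if $\dim P = 0$.
Otherwise $A \times P$ and $\bd A \times P$ have small rank.
So does $A \times \bd P$, unless $\dim P = 1$, in which case it consists of equally many copies of $A$ and $-A$.
Now apply Lemma~\ref{L: Q}.
\end{proof}

The \textbf{intersection number} of a precochain $W$ with a transverse prechain $Z$ is $\la W,Z \ra = \#(W \times_M Z)$.
A negligible prechain of dimension $0$ is trivial, so by Lemma~\ref{L: negligible} this number vanishes if $W$ or $Z$ lies in $Q$.
By \eqref{E: cap leibniz} and Lemma~\ref{L: rules}(2),
\begin{equation}\label{E: stokes}
\la \bd W, Z \ra = \la W, \bd Z \ra
\qquad\text{and}\qquad
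\la V \times_M W, Z \ra = \la V, W \times_M Z \ra.
\end{equation}

\section{Decomposing the diagonal}\label{S: diagonal}

In this section we construct the cells $D_I$ and the simplices $\sigma_I$, and we prove the two formulas displayed in the introduction.

Embed $M$ as a closed submanifold of some $\R^n$, and choose an open neighborhood $O$ with a retraction $\rho \colon O \to M$ that is a submersion \cite[Chapter 6]{Lee13}.
Fix a locally finite family of open Euclidean balls $B_1, B_2, \dots$ covering $M$ such that
\begin{equation}\label{E: star}
\text{for each $i$, the balls that meet $B_i$ all lie in one convex subset of $O$.}
\end{equation}
For example, let $\epsilon(y) = \min\{1,\operatorname{dist}(y,\R^n - O)\}$, and cover each compact set $\{y \in M \mid k \leq |y| \leq k+1\}$ by finitely many balls of radius $\epsilon(y)/10$ about its points $y$.
As $\epsilon$ is $1$-Lipschitz, every such ball that meets the one about $y$ lies within $\epsilon(y)/2$ of $y$.
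Also fix smooth functions $\lambda_i \colon M \to [0,1]$, compactly supported in $B_i$, with $\max_i \lambda_i = 1$ everywhere.

The remaining choices will be made generically with respect to a countable family $\cT$ of manifolds over $M$.
In this context we always enlarge $\cT$ so that it contains $M$ itself and is closed under transverse fiber products.

\subsection{Cells and simplices}

Choose constants $c_i \in (0,1)$ and put $g_i = \lambda_i + c_i$.
For a tuple $I = (i_0,\dots,i_k)$ of distinct indices, possibly empty (so that $k = -1$), let
\[
D_I = \{(x,t) \in M \times \R \mid t = g_i(x) \text{ for } i \in I,\ \ t \geq g_j(x) \text{ for } j \notin I,\ \ t \leq 2\}.
\]
Thus $D_\emptyset$ is the region between the graph of $\max g_i$ and the level $t = 2$, and the other $D_I$ are the faces of that graph.
We project $D_I$ to $M$ and co-orient it by the list $(t - g_{i_0},\dots,t - g_{i_k})$.
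Permuting $I$ multiplies $D_I$ by the sign of the permutation.

\begin{lemma}\label{L: cells}
For almost every $(c_i)$, each $D_I$ is a precochain of degree $k$ that is transverse to every member of $\cT$.
It lies over $B_i$ for each $i \in I$, so the $D_I$ form a locally finite family.
Moreover,
\begin{equation}\label{E: cell boundary}
\bd D_I = \sum_{j \notin I} D_{jI} \quad (I \neq \emptyset),
\qquad
\bd D_\emptyset = \sum_j D_j - M,
\end{equation}
where $jI = (j,i_0,\dots,i_k)$ and $M$ is the identity map, co-oriented by $(\beta_M,\beta_M)$.
\end{lemma}

\begin{proof}
We have $1 < \max g_i < 2$, while $g_j < 1$ outside the support of $\lambda_j$.
So $D_I$ lies over $B_i$ for $i \in I$, only finitely many of the conditions matter near any point, and no $t - g_j$ vanishes where $t = 2$.
As $D_I$ is closed in $M \times [1,2]$, it is proper over $M$.

Let $r \colon S \to M$ be a stratum of a member of $\cT$, and let $J$ be a finite set of indices.
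By Sard's theorem, almost every $(c_j)_{j \in J}$ is a regular value of
\[
S \times \R \to \R^J, \qquad (y,t) \mapsto \big(t - \lambda_j(r(y))\big)_{j \in J}.
\]
There are countably many pairs $(S,J)$.
So for almost every $(c_i)$ the system defining each $D_I$ is regular on $M \times \R$ and on every $S \times \R$, which gives transversality.

The boundary component $t = g_j$ is presented by placing $t - g_j$ at the front of the list, so it is $D_{jI}$.
For $I = \emptyset$ there is one more component, presented by $2 - t$, and this is $-M$.
\end{proof}

From now on, sums over $I$ run over the increasing tuples with $D_I \neq \emptyset$, and they omit $I = \emptyset$ unless we say otherwise.
This set of tuples is closed under deleting entries.
Choose points $v_i \in B_i$, and define the smooth simplex
\[
\sigma_I = \rho \circ [v_{i_0},\dots,v_{i_k}] \colon \Delta^k \to M,
\]
where the brackets denote the affine simplex, which lies in $O$ by \eqref{E: star}.
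For a singular cochain $\varphi$ of degree $k$, and a prechain $Z$ transverse to all $D_I$, put
\[
\Psi(\varphi) = \sum_{|D_I| = k} \varphi(\sigma_I)\, D_I
\qquad\text{and}\qquad
\Phi(Z) = \sum_I \la D_I,Z \ra\, \sigma_I.
\]
The first is a precochain and the second is a smooth singular chain.
If $J = (j_0,\dots,j_{k+1})$ and $I$ is obtained by deleting $j_l$, then $D_J$ occurs in $\bd D_I$, and $\sigma_I$ occurs in $\bd\sigma_J$, with the same sign $(-1)^l$.
Together with \eqref{E: stokes}, this gives
\begin{equation}\label{E: chain maps}
\bd\Psi(\varphi) \sim \Psi(\delta\varphi)
\qquad\text{and}\qquad
\bd\Phi(Z) = \Phi(\bd Z).
\end{equation}

The following is the key step of the paper.

\begin{proposition}\label{P: key}
The $c_i$ and $v_i$ can be chosen so that all $D_I$ and $\sigma_I$ are transverse to all members of $\cT$ and the following hold.
\begin{enumerate}
\item If $W \in \cT$ is a cocycle, then $W - \sum_I \la W,\sigma_I \ra D_I \sim \bd U$ for a precochain $U$ that is transverse to every member of $\cT$ to which $W$ is transverse.
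\item If $Z \in \cT$ is a cycle, then $Z - \Phi(Z) \sim \bd U$ for some prechain $U$.
\end{enumerate}
\end{proposition}

We call such a choice a \textbf{cell system generic for $\cT$}.

\subsection{The homotopy}

Let $L$ be a precochain with a second map $q \colon L \to M$.
Subject to transversality, it acts on precochains and prechains by
\[
L^*W = W \times_M L
\qquad\text{and}\qquad
L_*Z = L \times_M Z.
\]
The first fiber product is formed along $q$ and maps to $M$ by $r_L$.
The second is formed along $r_L$ and maps to $M$ by $q$.
The diagonal, that is $L = M$ with $q = \id$, acts as the identity.

Write $D_I \times \sigma_I$ for $D_I \times \Delta^k$ with the second map given by $\sigma_I$.
Write $D_I \times \tau_I$ for $D_I \times \Delta^{k+1}$ with the second map given, over the point $(x,t) \in D_I$, by the cone
\[
\tau_I = \rho \circ [x,v_{i_0},\dots,v_{i_k}].
\]
This is defined by \eqref{E: star}, and it makes sense for $I = \emptyset$.
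Set
\[
K = \sum_{I \neq \emptyset} D_I \times \sigma_I
\qquad\text{and}\qquad
\Theta = \sum_{\text{all } I} (-1)^{k+1} D_I \times \tau_I,
\]
where the second sum includes $I = \emptyset$.
These are precochains of degrees $0$ and $-1$.

\begin{lemma}\label{L: homotopy}
We have $\bd\Theta = K - M$, up to pairs $A - A$ whose two terms have the same second map.
\end{lemma}

\begin{proof}
By \eqref{E: product boundary},
\[
\bd\Theta = \sum_{\text{all } I} \big(\bd D_I \times \tau_I + D_I \times \bd\tau_I\big).
\]
By \eqref{E: cell boundary}, the first terms add up to
\[
-M + \sum_{J \neq \emptyset} \sum_l (-1)^l D_J \times \tau_{J - j_l}.
\]
For $J \neq \emptyset$ we have $\bd\tau_J = \sigma_J - \sum_l (-1)^l \tau_{J - j_l}$, and $\bd\tau_\emptyset$ is empty.
So the second terms add up to $K$ minus the same double sum.
\end{proof}

\begin{lemma}\label{L: vertices}
Fix $(c_i)$ as in Lemma~\ref{L: cells}.
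For almost every $(v_i)$, each $X \in \cT$ is transverse to all $\sigma_I$, and to $q \colon \Theta \times_M Y \to M$ whenever $Y \in \cT$ is transverse to $X$.
\end{lemma}

\begin{proof}
A stratum of $\Theta \times_M Y$ is a union of products $S \times E$, where $S$ is a stratum of some $D_I \times_M Y$ and $E$ is an open face of $\Delta^{k+1}$.

If $E$ is the cone point, then $q$ is the reference map of $D_I \times_M Y$.
This is transverse to $X$ by Lemma~\ref{L: rules}(2), because $D_I$ is transverse to $X \times_M Y \in \cT$.

Otherwise some $v_i$ has a positive barycentric coordinate throughout $E$, so $q$ is a submersion as a function of $v_i$.
By parametric transversality, $q$ restricted to $S \times E$ is transverse to $X$ for almost every choice of vertices.
The same argument applies to each open face of $\sigma_I$.
There are only countably many conditions in all.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: key}]
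Choose the $c_i$ and $v_i$ as in Lemmas~\ref{L: cells} and~\ref{L: vertices}.

Let $W \in \cT$ be a cocycle.
Taking $Y = M$ in Lemma~\ref{L: vertices} shows that $\Theta^*W$ is defined.
By that lemma and Lemma~\ref{L: rules}(2), it is transverse to each $Y \in \cT$ that is transverse to $W$.
As $\Theta^*\bd W \in Q$ by Lemma~\ref{L: negligible}, the Leibniz rule and Lemma~\ref{L: homotopy} give
\[
(-1)^{|W|}\,\bd(\Theta^*W) \sim K^*W - W.
\]
By \eqref{E: product pullback} and Lemma~\ref{L: collapse},
\[
K^*W = \sum_I D_I \times (W \times_M \sigma_I) \sim \sum_I \la W,\sigma_I \ra D_I.
\]
This proves (1).

If $Z \in \cT$ is a cycle, then $\Theta_*Z$ is defined because all $D_I$ are transverse to $Z$.
In the same way we get $(-1)^{\dim Z + 1}\bd(\Theta_*Z) \sim K_*Z - Z$ and
\[
K_*Z = \sum_I (D_I \times_M Z) \times \sigma_I \sim \sum_I \la D_I,Z \ra\, \sigma_I. \qedhere
\]
\end{proof}

\section{Equivalence with singular (co)homology}

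In this section we define $\cI$ and $\cJ$ and prove the first part of Theorem~\ref{T: main}.

\subsection{The comparison maps}

Call a singular simplex \textbf{small} if its image lies in some $B_i$.
For a countable family $\cT$, let $S_*^\cT(M)$ be the complex generated by the smooth simplices transverse to every member of $\cT$.
Recall that smooth simplices compute singular homology \cite[Theorem 18.7]{Lee13}.
So do small smooth simplices, since the barycentric subdivision argument of \cite[Proposition 2.21]{Hat02} preserves smoothness.

\begin{lemma}\label{L: transverse chains}
The inclusion $S_*^\cT(M) \to S_*(M)$ is a quasi-isomorphism, and so is its restriction to the subcomplex generated by small simplices.
\end{lemma}

\begin{proof}
It suffices to show that a smooth chain $z$ with $\bd z \in S_*^\cT(M)$ lies in $S_*^\cT(M)$ up to the boundary of a smooth chain, and likewise with all chains small.
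For a short vector $u \in \R^n$, the homotopy $(x,t) \mapsto \rho(x + tu)$ is defined near the support of $z$.
Let $f$ be its end map and $P$ its prism operator, so that
\[
f_*z - z = \bd Pz + P\bd z.
\]
If $u$ is short enough, the prisms over the finitely many small simplices involved are small.

Consider an open face of a simplex in the prism over a simplex $s$.
Either $t = 0$ on it, and then it is an open face of $s$, or $t > 0$ on it, and then its map to $M$ is a submersion as a function of $u$.
So for almost every $u$, both $f_*z$ and $P\bd z$ lie in $S_*^\cT(M)$.
\end{proof}

All these complexes are free on sets of simplices, so restriction of cochains to either subcomplex is a surjective quasi-isomorphism.
Hence every cocycle on the subcomplex extends to a singular cocycle, and the cohomology class of the extension is determined by that of its restriction.

\begin{definition}
Let $W$ be a cocycle.
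By \eqref{E: stokes}, the function $\la W,- \ra$ is a cocycle on $S_*^{\{W\}}(M)$.
We let $\cI[W] \in H^*(M;\Z)$ be the class of any singular cocycle extending it.
We let $\cJ$ be induced by the chain map that regards a smooth singular chain as a prechain.
\end{definition}

The class $\cI[W]$ can be computed on $S_*^\cT(M)$ for any countable $\cT$ containing $W$.
If $W - W' \sim \bd U$, then $\la W,- \ra - \la W',- \ra = \delta\la U,- \ra$ on $S_*^{\{W,W',U\}}(M)$.
So $\cI$ is well defined, and it is additive for the same reason.

\subsection{The isomorphisms}

We use the acyclic carrier theorem in the following form \cite[Section 13]{Mun84}.
Suppose each generating simplex $s$ of a complex is assigned an acyclic subcomplex of a second augmented complex, containing the subcomplexes assigned to the faces of $s$.
Then any two augmentation preserving chain maps that send each $s$ into its assigned subcomplex are chain homotopic.

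\begin{lemma}\label{L: carrier}
On the complex of small smooth simplices transverse to all $D_I$, the map $\Phi$ is chain homotopic to the inclusion into $S_*(M)$.
\end{lemma}

\begin{proof}
For a small simplex $s$, let $C(s)$ be the convex hull of the balls $B_j$ that meet its image.
This contains the image of $s$ and the sets assigned to its faces, and it lies in $O$ by \eqref{E: star}.

Replacing each $\sigma_I$ by $[v_{i_0},\dots,v_{i_k}]$ lifts $\Phi$ to a chain map into $S_*(O)$.
If $\la D_I,s \ra \neq 0$, then $s$ meets $B_i$ for every $i \in I$, so the lift sends $s$ into $S_*(C(s))$.
It preserves augmentations, because a point transverse to all $D_I$ lies under exactly one $D_i$, with intersection number $1$.
So the lift is chain homotopic to the inclusion into $S_*(O)$, and we apply $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: main}(1)]
\textbf{Homology.}
By Proposition~\ref{P: key}(2), $\cJ$ is surjective.
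Suppose $z$ is a small smooth singular cycle and $z \sim \bd Y$ for a prechain $Y$.
Take a cell system generic for $Y$ and the simplices of $z$.
By Lemma~\ref{L: carrier} and \eqref{E: chain maps}, $z$ is homologous in $S_*(M)$ to $\Phi(z) = \Phi(\bd Y) = \bd\Phi(Y)$.
So $\cJ$ is injective.

\textbf{Cohomology.}
Let $\varphi$ be a singular cocycle, and take any cell system.
Then $\Psi(\varphi)$ is a cocycle by \eqref{E: chain maps}, and $\la \Psi(\varphi),s \ra = \varphi(\Phi(s))$ for every simplex $s$ transverse to the cells.
By Lemmas~\ref{L: transverse chains} and~\ref{L: carrier},
\begin{equation}\label{E: right inverse}
\cI[\Psi(\varphi)] = [\varphi].
\end{equation}
So $\cI$ is surjective.

Now let $W$ be a cocycle, and let $\varphi$ be a singular cocycle extending $\la W,- \ra$.
For a cell system generic for $W$, Proposition~\ref{P: key}(1) says that
\begin{equation}\label{E: left inverse}
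W \sim \Psi(\varphi) + \bd U.
\end{equation}
If $\cI[W] = 0$, then $\varphi = \delta\psi$ for some $\psi$, and $W \sim \bd(\Psi(\psi) + U)$.
So $\cI$ is injective.

\textbf{Naturality.}
Let $f \colon N \to M$ be continuous.
The map it induces on geometric homology is defined by composing with a smooth map $h$ homotopic to $f$.
Clearly $h_*\cJ = \cJ h_*$.
As $\cJ$ is bijective, the induced map is independent of $h$ and corresponds to the singular $f_*$.

On cohomology, $f^*[W]$ is defined as $[W \times_M N]$, formed along a smooth $h$ that is homotopic to $f$ and transverse to $W$.
Such an $h$ exists: take a smooth $h_0$ homotopic to $f$ and put $h(y) = \rho\big(h_0(y) + \eta(y)u\big)$, with $\eta$ a small positive function and $u$ a generic point of the unit ball.
By Lemma~\ref{L: rules}(2), a simplex $s$ in $N$ is transverse to $W \times_M N$ exactly when $hs$ is transverse to $W$, and then $\la W \times_M N, s \ra = \la W, hs \ra$.
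Hence
\[
\cI[W \times_M N] = h^*\cI[W] = f^*\cI[W].
\]
As $\cI$ is injective, $f^*[W]$ is independent of the choices, and $\cI$ is natural.
\end{proof}

\subsection{Transverse cochains and cubulations}

The following consequence is not needed for Theorem~\ref{T: main}.
It contains \cite[Theorems 6.7 and 6.19]{FMS22} and the main theorem of \cite{Yu26b}.

\begin{corollary}\label{C: cubical}
For any countable family $\cT$, the cochains having a representative transverse to all members of $\cT$ form a quasi-isomorphic subcomplex of $C^*_\Gamma(M)$.
If $\cT$ consists of the cubes of a smooth cubulation $X$ of $M$, then intersection with the cubes is a quasi-isomorphism from this subcomplex to the cubical cochains of $X$.
\end{corollary}

\begin{proof}
Use cell systems generic for $\cT$ and the cocycle $W$ at hand.
By \eqref{E: left inverse}, every class has a representative $\Psi(\varphi)$ transverse to $\cT$.
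If $W$ is transverse to $\cT$ and $[W] = 0$, then $W \sim \bd(\Psi(\psi) + U)$ as above, and both $\Psi(\psi)$ and $U$ are transverse to $\cT$.
This proves the first claim.

For the second, the first claim lets us restrict further to cochains transverse to the simplices of the barycentric subdivision of $X$.
The intersection number of such a cochain with a cube is the sum of its intersection numbers with the oriented simplices of that cube.
So the map on cohomology is $\cI$ followed by the subdivision isomorphism $H^*(M;\Z) \to H^*(X)$.
\end{proof}

\section{Products}

In this section we first check that the partially defined products are well defined on chains and cochains.
We then identify the products that they induce on (co)homology.

\subsection{Chain- and cochain-level products}

The next statement contains \cite[Theorems 7.3 and 7.5]{FMS22}.

\begin{proposition}
The fiber product defines a homomorphism to $C^*_\Gamma(M)$ from the subgroup of $C^*_\Gamma(M) \otimes C^*_\Gamma(M)$ generated by the classes of transverse pairs of precochains.
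The analogous statement holds for $C^*_\Gamma(M) \otimes C_*^\Gamma(M)$, with values in $C_*^\Gamma(M)$.
\end{proposition}

\begin{proof}
Choose one member of each pair $\pm A$ of essential pre(co)chains.
For any $V$ and $W$, transverse or not, put
\[
\mu(V,W) = \sum_{A,B} e(V)(A)\, e(W)(B)\, e(A \times_M B),
\]
summing over the chosen $A$ and $B$ that are transverse to each other.
This sum is locally finite over $M$, and it depends bilinearly on $e(V)$ and $e(W)$.

The components of $V$ can be divided into $\sum_A e(V)(A)\,A$ and a negligible remainder, and likewise for $W$.
So if $V$ and $W$ are transverse, Lemma~\ref{L: negligible} and the Leibniz rule give
\[
e(V \times_M W) = \mu(V,W),
\qquad
e\big(\bd(V \times_M W)\big) = \pm\mu(\bd V,W) \pm \mu(V,\bd W),
\]
with signs that depend only on the degrees.
The right sides are bilinear functions of the equivalence classes of $V$ and $W$, and they are defined on the whole tensor product.
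By Lemma~\ref{L: Q}, the left sides determine the class of $V \times_M W$.
\end{proof}

\subsection{The cup and cap products}

Take a cell system $(D_J,\sigma_J)$, and a second system $(D'_I,\sigma'_I)$ generic for a family that contains all $D_J$.
We use the same balls for both, and write $\Phi'$ and $\Psi'$ for the maps of the second system.
For a prechain $Z$ transverse to all $D'_I \times_M D_J$, put
\[
\nabla(Z) = \sum_{I,J} \la D'_I \times_M D_J, Z \ra\; \sigma'_I \otimes \sigma_J \ \in\ S_*(M) \otimes S_*(M).
\]
The sign in the Leibniz rule for $D'_I \times_M D_J$ is the sign in the boundary of $\sigma'_I \otimes \sigma_J$.
So, exactly as in \eqref{E: chain maps}, we have $\bd\nabla(Z) = \nabla(\bd Z)$.

\begin{lemma}\label{L: AW}
On the complex of small smooth simplices transverse to all $D'_I \times_M D_J$, the map $\nabla$ is chain homotopic to $\AW$.
\end{lemma}

\begin{proof}
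As in Lemma~\ref{L: carrier}, lift $\nabla$ to $S_*(O) \otimes S_*(O)$ by using affine simplices.
Both this lift and $\AW$ preserve augmentations, and both send $s$ into the acyclic complex $S_*(C(s)) \otimes S_*(C(s))$.
So they are chain homotopic, and we apply $\rho \otimes \rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: main}(2)]
By \eqref{E: right inverse}, every cohomology class has a representative $\Psi(\varphi)$, and we may take the cell system generic for any given cycle or cocycle.
So transverse representatives exist.

We will use the following consequence of Lemma~\ref{L: negligible} and the Leibniz rule.
If $W - W' \sim \bd U$, and $W$, $W'$, and $U$ are all transverse to a cycle or cocycle, then the fiber products of $W$ and $W'$ with it are (co)homologous.

\textbf{The cup product.}
Let $V$ and $W$ be transverse cocycles, and let $\varphi$ and $\psi$ be singular cocycles extending $\la V,- \ra$ and $\la W,- \ra$.
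Choose the first cell system generic for $V$ and $W$.
Choose the second generic for $V$, $\Psi(\psi)$, and the $D_J$.
Applying Proposition~\ref{P: key}(1) twice gives
\[
[V \times_M W] = [V \times_M \Psi(\psi)] = [\Psi'(\varphi) \times_M \Psi(\psi)].
\]
The intersection number of the last cocycle with a simplex $s$ as in Lemma~\ref{L: AW} is $(\varphi \otimes \psi)\nabla(s)$.
By that lemma and Lemma~\ref{L: transverse chains}, $\cI[V \times_M W]$ is the class of $(\varphi \otimes \psi)\AW = \varphi \smile \psi$.

\textbf{The cap product.}
Let $W$ and $\psi$ be as before, and let $Z$ be a cycle transverse to $W$.
Choose a small smooth singular cycle $z$ and a prechain $Y$ with $Z - z \sim \bd Y$.
Choose the first cell system generic for $W$, $Z$, $Y$, and the simplices of $z$.
Choose the second generic for all of these, together with $\Psi(\psi)$ and the $D_J$.
By the two parts of Proposition~\ref{P: key},
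\[
[W \times_M Z] = [\Psi(\psi) \times_M Z] = \cJ\big[\Phi'(\Psi(\psi) \times_M Z)\big].
\]
By \eqref{E: stokes},
\[
\Phi'(\Psi(\psi) \times_M Z) = \sum_{I,J} \psi(\sigma_J)\,\la D'_I \times_M D_J, Z \ra\, \sigma'_I = (\id \otimes \psi)\nabla(Z).
\]
Now $\nabla(Z) = \nabla(z) + \bd\nabla(Y)$, and this is homologous to $\AW(z)$ by Lemma~\ref{L: AW}.
Since $\psi$ is a cocycle, $\id \otimes \psi$ commutes with $\bd$.
So the class above is $\cJ[(\id \otimes \psi)\AW(z)] = \cJ[\psi \frown z]$.
\end{proof}

As $\cI$ and $\cJ$ are bijective, the two formulas of Theorem~\ref{T: main}(2) show that the class of a fiber product does not depend on the transverse representatives chosen.
So the partially defined products induce everywhere defined products on geometric (co)homology, and $\cI$ is a natural isomorphism of rings.

\end{document}
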